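\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\Pj}{\mathbb P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[Negative Orthogonal Ricci Curvature]{Rational Curves and Canonical Bundles under Negative Orthogonal Ricci Curvature}
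\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ni and Zheng asked whether a compact K\"ahler manifold with negative orthogonal Ricci curvature has ample canonical bundle.
We show that the answer is no in every dimension $n\geq2$: the canonical bundle may be nef without being ample, and it may fail to be nef.
In all sufficiently large dimensions we construct $\Pj^1$-bundles with negative orthogonal Ricci curvature, so the canonical bundle need not even be pseudoeffective.
As an application, the ampleness theorem of Chu, Lee, and Tam for the mixed curvature $\Ric+\beta H$ fails for every $-1\leq\beta<0$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and main results}
Let $(X,g)$ be a K\"ahler manifold of dimension $n\geq2$, and write $R(\xi,\eta)=R(\xi,\bar\xi,\eta,\bar\eta)$ for $\xi,\eta\in T^{1,0}X$.
A unit vector $v$ has holomorphic sectional curvature $H(v)=R(v,v)$ and \emph{orthogonal Ricci curvature}
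\[
\Ric^\perp(v)=\Ric(v,\bar v)-H(v).
\]
Ni and Zheng showed that a compact K\"ahler manifold with $\Ric^\perp<0$ has no nonzero holomorphic vector field.
They asked whether its canonical bundle must be ample \cite[\S1]{NZ}.

This paper answers their question in the negative. We use the following terminology.

\begin{definition}
For $\beta\in\mathbb R$, the \emph{mixed curvature} of a unit vector $v$ is
\[
\cC_\beta(v)=\Ric(v,\bar v)+\beta H(v),
\]
so that $\cC_{-1}=\Ric^\perp$.
Given a holomorphic map $\pi\colon X\to Z$, we say that $\cC_\beta$ is \emph{negative along $\pi$} if $\cC_\beta(v)<0$ for every unit vector $v\in\ker d\pi$.
\end{definition}

The corresponding question has a positive answer for the neighboring curvature conditions.
Wu and Yau \cite{WY} proved that $H<0$ makes the canonical bundle of a projective manifold ample, and Tosatti and Yang \cite{TY} extended this to compact K\"ahler manifolds.
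Chu, Lee, and Tam \cite[Theorem~1.1]{CLT} reached the same conclusion when $\cC_\beta<0$ for some $\beta>0$.
For $-1\leq\beta<0$, Broder and Tang \cite[Proposition~3.13]{BT} extended the vanishing of holomorphic vector fields.
To our knowledge, the ampleness question was open throughout this range.

Our starting point is the recent work of Wang \cite{Wang} on $\Ric^\perp\geq0$.
Along the leaves of a holomorphic foliation of codimension one, Wang writes the curvature of the normal bundle as $\Ric^\perp+|\II|^2$, where $\II$ is the second fundamental form.
When this curvature has zero integral, both terms vanish and the metric splits.
We apply the same identity to a fibration by curves, with the opposite sign.
The normal bundle of a fiber $\ell$ is trivial, so
\begin{equation}\label{balance}
\int_\ell\Ric^\perp=-\int_\ell|\II|^2.
\end{equation}
Thus a rational fiber is compatible with $\Ric^\perp<0$ if it is not totally geodesic.
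Our first theorem shows that this can happen on all fibers at once.

\begin{theorem}\label{main}
There is an integer $n_0$ with the following property.
For every $n\geq n_0$, there are a projective manifold $Y$ of dimension $n-1$ and a holomorphic vector bundle $E\to Y$ of rank two such that $X=\Pj(E)$ admits a K\"ahler metric with $\Ric^\perp<0$.
In particular, $X$ is uniruled and $K_X$ is not pseudoeffective.
\end{theorem}

By contrast, no $\Pj^1$-bundle admits a K\"ahler metric with $\Ric^\perp>0$ \cite{NWZ}.
A second construction answers the question of Ni and Zheng in every dimension.

\begin{theorem}\label{alldim}
For every $n\geq2$, there are projective manifolds $X_1,X_2$ of dimension $n$ with K\"ahler metrics satisfying $\Ric^\perp<0$, for which the following statements hold.
\begin{enumerate}
\item $K_{X_1}$ is not nef, and $\cC_\beta<0$ on $X_1$ for all $-1\leq\beta<-\frac12$.
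\item $K_{X_2}$ is nef and big but not ample, and $\cC_\beta<0$ on $X_2$ for all $-1\leq\beta<0$.
\end{enumerate}
\end{theorem}

On a surface, $\Ric^\perp$ is the orthogonal bisectional curvature, and $X_1$ is the blowup of a ball quotient at finitely many points.

\begin{corollary}
A compact K\"ahler surface with negative orthogonal bisectional curvature need not be minimal.
\end{corollary}

\subsection{Further applications}
The method of Theorem~\ref{main} also shows that nefness fails as soon as $\beta$ is negative.

\begin{theorem}\label{mixed}
Let $-1\leq\beta<0$. In every sufficiently large dimension, there is a projective manifold $X$ which admits a K\"ahler metric with $\cC_\beta<0$ and whose canonical bundle is not nef.
\end{theorem}

Together with \cite{CLT} and the classical case $\beta=0$, this determines the exact range of the Wu--Yau phenomenon for $\beta\geq-1$.
The condition $\cC_\beta<0$ forces $K_X$ to be ample if and only if $\beta\geq0$, and it forces $K_X$ to be nef in all dimensions if and only if $\beta\geq0$.

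\subsection{Organization of the paper}
Section~\ref{fibers} constructs a $\Pj^1$-bundle with $\Ric^\perp$ negative along the fibers (Proposition~\ref{fiberwise}), gives a criterion for extending such negativity to all directions (Proposition~\ref{product}), and proves Theorem~\ref{main}.
Section~\ref{balls} proves Theorem~\ref{alldim} by modifying ball quotients.
Section~\ref{further} proves Theorem~\ref{mixed}.

\section{Curved Fibers and Uniruled Examples}\label{fibers}

\subsection{The normal bundle of a curve}
The following is the counterpart for curves of the identities in \cite[\S2]{Wang}.
Its integrated form, for positive curvature, was used in \cite[\S4]{NWZ}.

\begin{proposition}\label{quotient}
Let $\ell$ be a smooth curve in a K\"ahler manifold $(X,g)$, with unit tangent vector $\nu$, and put $\II=\II(\nu,\nu)$.
Let $\Theta_\ell$ and $\Theta_N$ be the curvatures of $T_\ell$ and $\det N_{\ell/X}$, for the induced metrics, evaluated on $(\nu,\bar\nu)$. Then
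\begin{equation}\label{gauss}
\Theta_N=\Ric^\perp(\nu)+|\II|^2,\qquad \Theta_\ell=H(\nu)-|\II|^2.
\end{equation}
Suppose moreover that $\ell$ is a fiber of a holomorphic submersion, given locally by $(z,w)\mapsto z$.
Let $\tilde v_j=\partial_j+a_j\partial_w$ be the lifts of $\partial/\partial z^j$ orthogonal to the fibers, with Gram matrix $N_{j\bar k}$. Then
\begin{equation}\label{leaf}
-\Ric^\perp(\nu)=g_{w\bar w}^{-1}\,\partial_w\partial_{\bar w}\log\det N
+N^{j\bar k}\,\partial_{\bar w}a_j\,\overline{\partial_{\bar w}a_k}.
\end{equation}
\end{proposition}

\begin{proof}
The identities \eqref{gauss} are the curvature formulas for the quotient bundle and the subbundle in $0\to T_\ell\to T_X|_\ell\to N_{\ell/X}\to0$.
For a fiber, the $\tilde v_j$ represent a holomorphic frame of $N_{\ell/X}$, so the first term on the right of \eqref{leaf} is $-\Theta_N$.
Differentiating $g(\partial_w,\overline{\tilde v_j})=0$ gives
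$g(\nabla_{\partial_w}\partial_w,\overline{\tilde v_j})=-g_{w\bar w}\overline{\partial_{\bar w}a_j}$.
Hence the second term is $|\II|^2$.
\end{proof}

\subsection{A projective line bundle}\label{setup}
We first fix a holomorphic submersion
\[
p\colon\cK\to C
\]
from a projective surface onto a compact curve, with connected fibers, and a K\"ahler metric $g_\cK$ of negative bisectional curvature.
Such metrics on Kodaira fibrations were constructed by To and Yeung \cite{ToY}.
Concretely, let $C$ be a smooth compact curve in the moduli space of genus four curves with level three structure.
It exists because the Satake boundary has codimension at least two.
The universal curve $\cK$ over $C$ embeds locally in the Teichm\"uller space of curves with one marked point.
It therefore inherits the Weil--Petersson metric, whose bisectional curvature is negative \cite{Wol}.
The curve $C$ is also negatively curved, so it has genus at least two.

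Let $Z=C\times C$, with the product hyperbolic metric $g_Z$ and K\"ahler form $\omega_Z$.
A general net in $|3K_Z|$ defines a finite map $h\colon Z\to\Pj^2$. Set
\[
E_0=h^*T_{\Pj^2},\qquad \pi\colon S=\Pj(E_0)\to Z.
\]
In characteristic zero, the pullback of a stable bundle by a finite map is polystable for the pulled back polarization \cite[\S3.2]{HL}.
A polystable bundle on a projective surface admits a Hermitian--Einstein metric \cite{Don}.
Since $[\omega_Z]$ is proportional to $c_1(K_Z)$, we may fix such a metric on $E_0$ with respect to $\omega_Z$.

We identify $S$ with the unit sphere bundle of $\mathfrak{su}(E_0)$.
Let $\cH_k\to Z$ be the real vector bundle of spherical harmonics of degree $k$ on the fibers, with its induced connection $\nabla$.
Sections of $\cH_k$ are regarded as functions on $S$.

Let $\chi$ be the curvature form of $T_{S/Z}$.
It restricts to a round metric on each fiber, and the $\chi$-orthogonal complement of the fibers is the horizontal distribution of the Chern connection.
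The horizontal part of $\chi$ is
\[
\gamma^0=\sum_{a=1}^3u_aF_a.
\]
Here the $u_a$ are the coordinates in a local orthonormal frame $(e_a)$ of $\mathfrak{su}(E_0)$, and $F=\sum F_ae_a$ is a fixed nonzero multiple of the trace-free curvature of $E_0$.
By the Hermitian--Einstein condition, the real $(1,1)$-forms $F_a$ are primitive, that is, anti-self-dual.
The function $\tr\bigl((g_Z^{-1}\gamma^0)^2\bigr)$ has components only in $\cH_0$ and $\cH_2$.
Denote its $\cH_2$-component by $q$.

\begin{lemma}\label{bundle}
The following statements hold.
\begin{enumerate}
\item For $k\geq1$, the bundle $\cH_k$ has no nonzero parallel section.
\item The section $q$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cH_k\otimes\mathbb C\simeq S^{2k}E_0\otimes(\det E_0)^{-k}\simeq\pi_*T_{S/Z}^{\otimes k}$, so a parallel section gives a holomorphic section of $T_{S/Z}^{\otimes k}$.
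There is a finite map from $S$ onto the flag threefold $\Pj(T_{\Pj^2})\subset\Pj^2\times\Pj^{2*}$, and $T_{S/Z}$ is the pullback of $\cO(-1,2)$.
This bundle has degree $-1$ on the fibers of the second projection.
Thus $S$ is covered by curves on which $T_{S/Z}$ has negative degree, which proves (i).

Since $4c_2(E_0)-c_1(E_0)^2=3\deg h\neq0$, the curvature $F$ is nonzero on some open set.
Suppose that $q\equiv0$.
Then the Gram matrix $\langle F_a,F_b\rangle$ is scalar at every point.
On the open set where $F\neq0$, the $F_a$ therefore form an orthonormal frame of $\Lambda^-$ for a metric $\hat g$ conformal to $g_Z$.
Transport the connection of $\mathfrak{su}(E_0)$ to $\Lambda^-$ by the isometry $e_a\mapsto F_a$.
The Bianchi identity says that the tautological $\Lambda^-$-valued two-form is covariantly closed.
The Levi-Civita connection of $\hat g$ is the only metric connection on $\Lambda^-$ with this property; see \cite{FKP} for this standard fact and its use in this way.

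The curvature of the transported connection is a constant multiple of the identity of $\Lambda^-$.
Hence $W^-(\hat g)=0$, and $W^-(g_Z)=0$ on the same open set by conformal invariance.
However, $g_Z$ is also K\"ahler for the reversed orientation and has nonzero scalar curvature, so $W^-(g_Z)$ vanishes nowhere. This proves (ii).
\end{proof}

Let $v_j$ be the horizontal lifts of coordinate fields $\partial/\partial z^j$ on $Z$, and define
\[
D\varphi=g_Z^{j\bar k}\,\partial\bar\partial\varphi(v_j,\bar v_k),\qquad \varphi\in C^\infty(S).
\]
We have
\begin{equation}\label{hess}
\partial\bar\partial\varphi(v_j,\bar v_k)=v_j\bar v_k\varphi-[v_j,\bar v_k]^{0,1}\varphi,
\end{equation}
where $[v_j,\bar v_k]$ is the complexified rotation field on the fibers given by the curvature.
Its trace is zero by the Hermitian--Einstein condition.
Thus $D$ acts on sections of $\cH_k$ as a negative constant multiple of $\nabla^*\nabla$.
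By Lemma~\ref{bundle}(i), it is invertible there for every $k\geq1$.

\begin{lemma}\label{runge}
Let $k\geq1$ and let $U\subset Z$ be a nonempty open set.
There is a smooth section $f$ of $\cH_k$, compactly supported in $U$, such that $\nabla(D^{-1}f)$ vanishes nowhere on $Z\setminus U$.
\end{lemma}

\begin{proof}
Fix $z\in Z\setminus U$.
We claim that $f\mapsto\nabla(D^{-1}f)(z)$ maps the sections compactly supported in $U$ onto $T_z^*Z\otimes\cH_{k,z}$.
Otherwise, a nonzero linear functional $\lambda$ annihilates the image.
Let $\mu$ be the distribution $\psi\mapsto\lambda(\nabla\psi(z))$, and put $T=D^{-1}\mu$.
As $D$ is self-adjoint, $T$ vanishes on $U$.
It solves $DT=0$ on the connected set $Z\setminus\{z\}$, so it vanishes there by unique continuation \cite{Aro}.
Thus $T$ is a nonzero distribution supported at $z$, and ellipticity shows that $DT$ has order at least two.
This contradicts the fact that $\mu$ has order one.

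By compactness, there is a finite-dimensional space of sections $f$ on which the above map is onto for all $z$ in a neighborhood of $Z\setminus U$.
The target has real dimension $4(2k+1)>\dim_{\mathbb R}Z$, so a generic $f$ in this space has the required property by Sard's theorem.
\end{proof}

\subsection{Negativity along the fibers}
The metrics $\pi^*\omega_Z+\eps\chi$ have totally geodesic fibers, so \eqref{balance} rules them out.
We correct them by an adiabatic expansion, a technique used for scalar curvature by Hong \cite{Hong} and Fine \cite{Fine}.

\begin{proposition}\label{fiberwise}
The threefold $S$ admits a K\"ahler metric for which $\Ric^\perp$ is negative along $\pi$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The curvature along a fiber.}
On each fiber, with holomorphic coordinate $w$, put
\[
\Delta=\chi_{w\bar w}^{-1}\partial_w\partial_{\bar w},\qquad
\cG\psi=\chi_{w\bar w}^{-1}(\partial_{\bar w}\psi)\,\partial_w .
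\]
For small $\eps>0$ and a real function $\varphi$ which is small in $C^2$, consider
\[
\omega_\eps=\pi^*\omega_Z+\eps(\chi+\ddb\varphi),\qquad \rho=1+\Delta\varphi.
\]
The $\partial_w$-coefficient of $v_j$ is holomorphic in $w$, so $\partial\bar\partial\varphi(v_j,\partial_{\bar w})=\partial_{\bar w}(v_j\varphi)$.
The lifts which are $\omega_\eps$-orthogonal to the fibers are therefore $v_j-\rho^{-1}\cG v_j\varphi$.
Their Gram matrix is $N=g_Z+\eps\gamma$, where
\[
\gamma_{j\bar k}=\gamma^0_{j\bar k}+\partial\bar\partial\varphi(v_j,\bar v_k)
-\rho^{-1}\langle\cG v_j\varphi,\cG v_k\varphi\rangle_\chi .
\]
In particular, $\omega_\eps$ is K\"ahler.
Set $A_j=\bar\partial(\rho^{-1}\cG v_j\varphi)$, with $\bar\partial$ taken along the fibers.
Formula \eqref{leaf} becomes
\begin{equation}\label{Q}
-\rho\Ric^\perp(\nu)=Q_\eps(\varphi):=
\eps^{-1}\Delta\log\det(I+\eps g_Z^{-1}\gamma)+\rho\,|A|_N^2 .
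\end{equation}
We must arrange that $Q_\eps(\varphi)>0$.

The first term in \eqref{Q} has mean zero on each round fiber.
Let $\overline Q$ be the fiber mean of $Q_\eps(\varphi)$, and let $\|A\|_z$ be the $L^2$ norm of $A$ on the fiber over $z$, for $g_Z$ and the round probability measure.
For small $\eps$ and $\varphi$ we obtain
\begin{equation}\label{mean}
\overline Q(z)\geq\tfrac12\|A\|_z^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2: An approximate solution.}
The expression $Q_\eps(\varphi)$ depends smoothly on $\eps$ and on the jet of $\varphi$, including at $\eps=0$.
Since $\gamma^0$ is trace-free, $Q_0(0)=0$, and the linearization of $Q_0$ at $0$ is $\Delta D$.
Thus, for
\[
\varphi=\eps\varphi_1+\dots+\eps^6\varphi_6,
\]
the coefficient of $\eps^i$ in $Q_\eps(\varphi)$, $1\leq i\leq6$, is $\Delta D\varphi_i+T_i$, where $T_i$ depends only on $\varphi_1,\dots,\varphi_{i-1}$.

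Call a function or tensor on $S$ \emph{polynomial} if its restrictions to the fibers lie in a fixed finite sum of $\mathrm{SO}(3)$-isotypic components.
This property is preserved by products, by the $v_j$ and $\bar v_j$, and by the invariant differential operators of the fibers.
It holds for $\gamma^0$ and $[v_j,\bar v_k]^{0,1}$.
By \eqref{hess}, if the $\varphi_i$ are polynomial, then so are the Taylor coefficients in $\eps$ of $A$ and $Q_\eps(\varphi)$.
Moreover, $\Delta D$ is invertible on polynomial functions with zero fiber mean.

Given $k\geq2$ and a section $f$ of $\cH_k$, we can therefore choose polynomial functions $\varphi_1,\dots,\varphi_6$ of zero fiber mean, successively and uniquely, so that
\begin{equation}\label{approx}
Q_\eps(\varphi)=\overline Q+\eps^3\Delta f+O(\eps^7).
\end{equation}
The functions $\varphi_1$, $\varphi_2$, and $\varphi_3-D^{-1}f$ do not depend on $f$.
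Expanding the determinant gives $T_1=-\frac12\Delta q$, and hence
\[
\varphi_1=\tfrac12D^{-1}q .
\]
It follows that
\begin{equation}\label{Aexp}
A_j=\eps\,\bar\partial\cG v_j\varphi_1+\eps^2A_j^{(2)}
+\eps^3\bigl(A_j^{(3)}+\bar\partial\cG v_jD^{-1}f\bigr)+O(\eps^4),
\end{equation}
where $A^{(2)}$ and $A^{(3)}$ are polynomial and independent of $f$.

\medskip
\noindent\textbf{Step 3: Choice of $f$.}
The operator $\bar\partial\cG$ on the round sphere is $\mathrm{SO}(3)$-equivariant.
Its kernel consists of the potentials of holomorphic vector fields, which are the harmonics of degree at most one.
Thus, for a real section $\psi$ of $\cH_k$ with $k\geq2$, the norm $\|(\bar\partial\cG v_j\psi)_j\|_z$ is a positive constant multiple of $|\nabla\psi(z)|$.
Below, $c$ denotes positive constants independent of $\eps$.

By Lemma~\ref{bundle}, $\varphi_1$ is a nonzero section of $\cH_2$ and is not parallel.
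Choose a nonempty open set $U\subset Z$ on which $|\nabla\varphi_1|$ has a positive lower bound.
Next choose $k>2$ larger than every degree occurring in $A^{(2)}$ and $A^{(3)}$.
Finally, choose $f$ by Lemma~\ref{runge}.

Over $U$, the first term of \eqref{Aexp} gives $\|A\|_z\geq c\eps$ for small $\eps$.
By \eqref{mean} and \eqref{approx},
\[
Q_\eps(\varphi)\geq c\eps^2-O(\eps^3)\qquad\text{on }\pi^{-1}(U).
\]
Over $Z\setminus U$, project \eqref{Aexp} orthogonally to the isotypic component of degree $k$.
Up to order three, only the term containing $f$ survives, so $\|A\|_z\geq c\eps^3$.
Since $f=0$ there,
\[
Q_\eps(\varphi)\geq c\eps^6-O(\eps^7)\qquad\text{on }\pi^{-1}(Z\setminus U).
\]
Hence $Q_\eps(\varphi)>0$ everywhere when $\eps$ is small.
\end{proof}

\subsection{A fiber product criterion}
For $r\geq1$, let $\cK^{(r)}\to C$ be the $r$-fold fiber product of $p\colon\cK\to C$.
The projective manifold
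\[
Y_{r_1,r_2}=\cK^{(r_1)}\times\cK^{(r_2)}
\]
maps submersively onto $Z$, with fibers of dimension $r_1+r_2$.

\begin{proposition}\label{product}
Let $-1\leq\beta\leq0$, and let $\pi=(\pi_1,\pi_2)\colon S\to Z$ be a holomorphic map from any compact K\"ahler manifold $(S,g)$, such that $\cC_\beta$ is negative along $\pi$.
If $\beta=-1$, assume also that $\pi_1$ and $\pi_2$ are submersions.
Then there is an integer $r_0$ such that, for all $r_1,r_2\geq r_0$, the manifold
\[
X=S\times_ZY_{r_1,r_2}
\]
admits a K\"ahler metric with $\cC_\beta<0$.
\end{proposition}

\begin{proof}
Regard $X$ as a submanifold of $S\times\cK^{r_1+r_2}$, and index the copies of $\cK$ by $\alpha$.
Let $g_\delta$ be the metric induced by $g$ and by $\delta g_\cK$ on each copy.
Choose $\kappa>0$ with $R_\cK(\xi,\eta)\leq-\kappa|\xi|^2|\eta|^2$, and put $\tau=1+\beta$.

For a $g_\delta$-unit vector $\xi=(\xi_0,(\xi_\alpha))$, set
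\[
a=|\xi_0|_g^2,\qquad b_\alpha=\delta|\xi_\alpha|_{g_\cK}^2,\qquad a+\sum_\alpha b_\alpha=1 .
\]
If $a>0$, write $v=\xi_0/\sqrt a$. Terms containing $v$ are omitted when $a=0$.
Complete $\xi$ to a unitary basis $\eta_1,\dots,\eta_{n-1},\xi$. Then
\begin{equation}\label{split}
\cC_\beta(\xi)=\sum_{l<n}R_X(\xi,\eta_l)+\tau R_X(\xi,\xi).
\end{equation}
By the Gauss equation, this is at most the same expression formed with the curvature of the ambient product.
Write the latter as $P_0+\sum P_\alpha$, with one term for each factor.

The term $P_0$ is the sum of $\beta R_S(\xi_0,\xi_0)$ and the trace of $R_S(\xi_0,\cdot)$ with respect to the quotient metric $g'$ of the submersion $X\to S$.
We have $g\leq g'\leq(1+O(\delta))g$. Consequently,
\begin{equation}\label{P0}
P_0\leq Ka,\qquad P_0\leq a\bigl(\cC_\beta(v)+K(1-a)+O(\delta)\bigr),
\end{equation}
where $K>0$ depends only on $(S,g)$, and the term $O(\delta)$ may depend on $r_1,r_2$.

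Let $t_\alpha$ be the $g_\delta$-trace of the pullback of $\delta g_\cK$ by the $\alpha$-th projection $X\to\cK$.
This pullback is bounded by $g_\delta$, with equality on vectors tangent to the $\alpha$-th factor of a fiber of $X\to S$. Hence $t_\alpha\geq1$.
If $\pi_1,\pi_2$ are submersions, the pullback has rank two and $t_\alpha>1$.
The curvature bound for $\cK$ gives
\begin{equation}\label{Pa}
P_\alpha\leq-\frac\kappa\delta\,b_\alpha\bigl((1-b_\alpha)+\tau b_\alpha+(t_\alpha-1)\bigr)\leq0 .
\end{equation}
Assume from now on that $\delta\leq\kappa/(6K)$.

Suppose first that $b_\alpha>\frac12$ for some $\alpha$.
Since $a\leq1-b_\alpha$, the estimates \eqref{P0} and \eqref{Pa} give
\[
\cC_\beta(\xi)\leq-\frac\kappa{2\delta}\bigl(\tau b_\alpha+t_\alpha-1\bigr)<0,
\]
because $\tau>0$ or $t_\alpha>1$.

Suppose next that $b_\alpha\leq\frac12$ for all $\alpha$.
Then $\sum P_\alpha\leq-\kappa(1-a)/(2\delta)$.
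For each of the $r_i$ copies belonging to $\pi_i$, we have $dp(\xi_\alpha)=d\pi_i(\xi_0)$. Hence
\[
\frac{1-a}\delta=\sum_\alpha|\xi_\alpha|_{g_\cK}^2\geq c\,r_0\,a\,|d\pi(v)|^2,
\]
where $c>0$ depends only on $p$ and the fixed metrics.
Dividing the bound for $\sum P_\alpha$ into three equal parts, we obtain
\[
\cC_\beta(\xi)\leq a\Bigl(\cC_\beta(v)-\frac{\kappa c\,r_0}{6}|d\pi(v)|^2+O(\delta)\Bigr)-\frac{\kappa(1-a)}{6\delta}.
\]
Since $\cC_\beta<0$ on $\ker d\pi$, compactness allows us to fix $r_0$ so that $\cC_\beta(v)-\frac16\kappa c\,r_0|d\pi(v)|^2$ is negative on the whole unit tangent bundle of $S$.
For given $r_1,r_2\geq r_0$, the right-hand side is then negative when $\delta$ is small.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{product}, with $\beta=-1$, to the submersion $\Pj(E_0)\to Z$ and the metric of Proposition~\ref{fiberwise}.
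The resulting manifold is $X=\Pj(E)$, where $E$ is the pullback of $E_0$ to $Y=Y_{r_1,r_2}$.
Its dimension $3+r_1+r_2$ takes every value $n\geq3+2r_0$.
The fibers of $X\to Y$ cover $X$, and $K_X$ has degree $-2$ on them, so $K_X$ is not pseudoeffective.
\end{proof}

\section{Examples in Every Dimension}\label{balls}

For a totally geodesic rational curve, \eqref{gauss} allows $\Ric^\perp<0$ when the normal bundle has negative degree.
We insert such curves into a ball quotient by the Calabi ansatz \cite{Cal}.
Changing a locally symmetric metric inside a wide tube is a device of Gromov and Thurston \cite{GT}.

\subsection{A local model}
Write the unit ball as
\[
\mathbb B^n=\{(z,w)\in\mathbb C^2\times\mathbb C^{n-2}:|z|^2+|w|^2<1\}.
\]
It carries the hyperbolic form $-\ddb\log(1-|z|^2-|w|^2)$, for which $\cC_\beta=-(n+1)-2\beta$.
Let $\mathbb B'=\{z=0\}$ and $\sigma(z,w)=(-z,w)$.
Let $W_1$ be the blowup of $\mathbb B^n$ along $\mathbb B'$, and put $W_2=W_1/\sigma$.
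The manifold $W_2$ is smooth because $\sigma$ fixes exactly the exceptional divisor.

\begin{proposition}\label{model}
For $k=1,2$, there is a K\"ahler metric on $W_k$ with the following properties.
\begin{enumerate}
\item It is invariant under the isometries of $\mathbb B^n$ in $\mathrm U(n,1)$ preserving $\mathbb B'$, and is hyperbolic outside a tube of finite radius around $\mathbb B'$.
\item It satisfies $\cC_\beta<0$ for all $-1\leq\beta<\frac k2-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: The metric.}
Choose a smooth function $V$ on $[10,\infty)$ with
\[
V(10)=0,\qquad V'(10)=k,\qquad V''\geq1,\qquad V(s)=s(1+s)\ \text{ for large }s.
\]
To do so, write $V''=2+\mu$ with $\mu\in C_c^\infty(10,\infty)$ and $\mu\geq-1$.
The last condition means that $\int\mu\,ds=21-k$ and $\int s\mu\,ds=100-10k$.
A nonnegative bump function satisfies the first equation.
The second is then arranged by adding the derivative of a compactly supported function with slope at most one in absolute value and a suitable integral.

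Put $e^t=|z|^2/(1-|w|^2)$, which is an increasing function of the distance to $\mathbb B'$.
Let $s(t)$, $t<0$, be the solution of $ds/dt=V(s)$ which equals $e^t/(1-e^t)$ near $t=0$, and let $f$ be a primitive of $s(t)$.
With $\omega'=-\ddb\log(1-|w|^2)$ and $\omega_{\rm FS}=\ddb\log|z|^2$, define
\[
\omega=\omega'+\ddb f(t)=(1+s)\omega'+s\,\omega_{\rm FS}+V\sqrt{-1}\,\partial t\wedge\bar\partial t .
\]
This form has the stated invariance and is hyperbolic for $t$ near $0$.
As $t\to-\infty$, we have $f=10t+f_0(e^{kt})$, where $f_0$ is smooth at $0$ and $f_0'(0)>0$.
In the chart $z=y(1,x)$, the functions $(y^k,x,w)$ are coordinates on $W_k$.
Hence $\omega$ extends to a K\"ahler form on $W_k$.

\medskip
\noindent\textbf{Step 2: The curvature tensor.}
By symmetry, it suffices to compute at $x=0$, $w=0$.
Put $u=\log y$, so that $t=u+\bar u+\log(1+|x|^2)-\log(1-|w|^2)$.
Let $\Omega=\omega'+\omega_{\rm FS}$, and let $g_s$ be the product metric $\omega'+s\Omega$ in the variables $(x,w)$.
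Differentiating the potential gives $g_{u\bar u}=V$ and
\begin{gather*}
R_{u\bar uu\bar u}=-V^2V'',\qquad
R_{u\bar ui\bar j}=-VV'\Omega_{i\bar j}+V^2(\Omega g_s^{-1}\Omega)_{i\bar j},\\
R_{i\bar jl\bar m}=R(g_s)_{i\bar jl\bar m}-V(\Omega_{i\bar j}\Omega_{l\bar m}+\Omega_{i\bar m}\Omega_{l\bar j}).
\end{gather*}
All components not obtained from these by the curvature symmetries vanish.
Write vectors as $\xi=(\xi_0,\xi_1,\xi')$ in a unitary frame adapted to $(u,x,w)$. Then
\begin{align*}
R(\xi,\eta)={}&\kappa_{00}|\xi_0\eta_0|^2+\kappa_{11}|\xi_1\eta_1|^2+\kappa_{01}|\xi_0\eta_1+\xi_1\eta_0|^2
+\kappa_{02}|\xi_0\eta'+\eta_0\xi'|^2\\
&+\kappa_{12}|\xi_1\eta'+\eta_1\xi'|^2+\kappa_{22}\bigl(|\xi'|^2|\eta'|^2+|\langle\xi',\eta'\rangle|^2\bigr),
\end{align*}
where
\begin{gather*}
\kappa_{00}=-V'',\qquad \kappa_{11}=\frac{2(s-V)}{s^2},\qquad \kappa_{01}=\frac{V-sV'}{s^2},\\
\kappa_{02}=\frac{V-(1+s)V'}{(1+s)^2},\qquad \kappa_{12}=-\frac V{s(1+s)},\qquad
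\kappa_{22}=-\frac1{1+s}-\frac V{(1+s)^2}.
\end{gather*}
These formulas extend by continuity to the exceptional divisor $s=10$.

Convexity gives $V'\geq k$ and $0\leq V\leq(s-10)V'$.
Thus $\kappa_{01},\kappa_{02}<0$ and $\kappa_{12}\leq0$.
With $\kappa=\max(\kappa_{11},0)$, we also have
\begin{equation}\label{bounds}
\kappa_{00}\leq-1,\qquad \kappa\leq\frac2s\leq\frac15,\qquad
\kappa_{01}\leq-\frac k2\kappa,\qquad \kappa_{22}\leq-\frac1{1+s}.
\end{equation}
The third inequality follows from $\kappa_{01}<0$ and $V-sV'\leq V-ks\leq k(V-s)$.

\medskip
\noindent\textbf{Step 3: The sign of $\cC_\beta$.}
Let $\tau=1+\beta\in[0,k/2)$.
For a unit vector $\xi$, put $(a,b,c)=(|\xi_0|^2,|\xi_1|^2,|\xi'|^2)$.
By \eqref{split}, each $\kappa_{ij}$ enters $\cC_\beta(\xi)$ with a nonnegative coefficient.
The coefficients of $\kappa_{00}$, $\kappa_{11}$, and $\kappa_{01}$ are
\[
a(b+c+\tau a),\qquad b(a+c+\tau b),\qquad (a-b)^2+4\tau ab+c(a+b).
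\]
The coefficient of $\kappa_{22}$ is $(n-1)c-2(1-\tau)c^2\geq2bc$; note that $c=0$ if $n=2$.
Discarding nonpositive terms and using \eqref{bounds}, we get
\[
\cC_\beta(\xi)\leq(\kappa-1)ab+\Bigl(\frac\kappa2-\frac2{1+s}\Bigr)bc+\tau\kappa b^2+\kappa_{01}(a-b)^2 .
\]
The coefficient of $bc$ is negative.
Set $\theta=2\tau/k<1$. Then
\[
\tau\kappa b^2+\theta\kappa_{01}(a-b)^2\leq\tau\kappa\bigl(b^2-(a-b)^2\bigr)\leq2\kappa ab,
\]
and hence
\[
\cC_\beta(\xi)\leq-\tfrac25ab+(1-\theta)\kappa_{01}(a-b)^2 .
\]
This is negative unless $a=b=0$.
In that case $\kappa_{11}$ has coefficient zero and $\kappa_{02}$ has coefficient one, so $\cC_\beta(\xi)\leq\kappa_{02}<0$.
\end{proof}

\subsection{Ball quotients with an involution}

\begin{lemma}\label{lattice}
For every $n\geq2$ and $L>0$, there is a compact ball quotient $M$ of dimension $n$ with a holomorphic isometric involution $\sigma$ having the following property.
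The fixed locus is nonempty, and its preimage in $\mathbb B^n$ is a union of totally geodesic balls of codimension two at mutual distance greater than $2L$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi\sqrt{-1}/5}$ and $\phi=(1+\sqrt5)/2$.
Consider the unimodular Hermitian form
\[
|z_1|^2+\dots+|z_n|^2-\phi|z_{n+1}|^2
\]
over the principal ideal domain $\mathbb Z[\zeta]$.
Its Galois conjugate is positive definite, so its integral unitary group $\Gamma_0$ is a cocompact lattice in $\mathrm U(n,1)$ \cite{BH}.
Choose a multiple $m$ of $10$ such that every nontrivial element of the principal congruence subgroup $\Gamma=\Gamma_0(m)$ moves every point of $\mathbb B^n$ by more than $4L$.
This is possible by cocompactness, since these subgroups are normal and have trivial intersection.
Put $M=\Gamma\backslash\mathbb B^n$, and let $\sigma=\operatorname{diag}(-1,-1,1,\dots,1)\in\Gamma_0$.

The preimage of the fixed locus of $\sigma$ in $M$ is the union of the fixed sets of the elements $\sigma'\in\Gamma\sigma$.
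If $\sigma'$ has a fixed point, then so does $\sigma'^2\in\Gamma$, and therefore $\sigma'^2=1$.
If two distinct such elements had fixed points at distance at most $2L$, their product would be a nontrivial element of $\Gamma$ moving a point by at most $4L$.
Thus it remains to show that each nonempty fixed set has codimension two.

The orthogonal projection $(1-\sigma')/2$ is integral and is congruent to $\operatorname{diag}(1,1,0,\dots,0)$ modulo $(1-\zeta)$.
Its image is a free orthogonal summand of rank two, whose Gram determinant $d$ is a unit of $\mathbb Z[\phi]$.
Complex conjugation acts trivially on $\mathbb Z[\zeta]/(1-\zeta)=\mathbb F_5$, so $d$ reduces to a square in $\mathbb F_5$.
The Galois conjugate of $d$ is positive, which forces $d=(-\phi)^j$ for some $j\in\mathbb Z$.
Since $-\phi$ reduces to the nonsquare $2$, the exponent $j$ is even and $d>0$.
The $(-1)$-eigenspace of $\sigma'$ is therefore positive definite of dimension two, as required.
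\end{proof}

\subsection{Proof of Theorem~\ref{alldim}}
\begin{proof}
Apply Lemma~\ref{lattice} with $L$ larger than the radii of the tubes in Proposition~\ref{model}.
Let $X_1$ be the blowup of $M$ along the fixed locus of $\sigma$, and let $X_2=X_1/\sigma$.
Both are projective manifolds.
The $L$-tubes around the lifted components of the fixed locus are disjoint.
On each of them, replace the hyperbolic metric by that of Proposition~\ref{model}.
By invariance, this defines a K\"ahler metric on $X_k$ with $\cC_\beta<0$ for $-1\leq\beta<\frac k2-1$.

An exceptional rational curve $\ell\subset X_1$ satisfies $K_{X_1}\cdot\ell=-1$, which proves (i).
The map $M\to M/\sigma$ is \'etale in codimension one, so $K_{M/\sigma}$ is ample.
The map $X_2\to M/\sigma$ is the crepant resolution of transversal $A_1$-singularities.
Hence $K_{X_2}$ is nef and big and has degree zero on the exceptional curves. This proves (ii).
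\end{proof}

\section{Further Applications}\label{further}

On a single curve, the second fundamental form can be made as large as we wish.

\begin{proposition}\label{onecurve}
Let $\ell$ be a smooth connected curve in a compact K\"ahler surface $S$, and let $\beta<0$.
Then $S$ admits a K\"ahler metric with $\cC_\beta(\nu)<0$ for every unit vector $\nu$ tangent to $\ell$.
\end{proposition}

\begin{proof}
Use coordinates $(z,w)$ with $\ell=\{w=0\}$.
Adding a small multiple of a cutoff of $\operatorname{Re}(z^2\bar w)$ to the K\"ahler potential if necessary, we may assume that $\II\neq0$ on a closed disc $B\subset\ell$.
By \eqref{gauss},
\[
\cC_\beta(\nu)=\Theta_N+(1+\beta)\Theta_\ell+\beta|\II|^2 .
\]

Given $u\in C^\infty(\ell)$, we next multiply the normal metric by $e^{-u}$.
Extend $u$ to $S$, and let $s$ be the canonical section of $\cO(\ell)$.
Choose a Hermitian metric on $\cO(\ell)$ so that, along $\ell$, the form $\ddb|s|^2$ is the normal part of the K\"ahler form $\omega$.
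Let $\vartheta\colon\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
\[
\psi=(e^{-u}-1)\,|s|^2\,\vartheta\bigl(\log|s|^2/\log\delta\bigr).
\]
As $\delta\to0$, we have $\ddb\psi=\vartheta\cdot(e^{-u}-1)\ddb|s|^2+o(1)$ uniformly.
Hence $\omega+\ddb\psi$ is K\"ahler for small $\delta$, and its normal metric along $\ell$ is $e^{-u}$ times the original one.

The coefficients $g_{z\bar z}$ and $g_{z\bar w}$ are unchanged along $\ell$.
So are the induced metric, the normal direction, and the pairing of $\nabla_{\partial_z}\partial_z$ with a fixed normal vector.
Thus $|\II|^2$ is multiplied by $e^u$.
In terms of the original metric, the new mixed curvature is
\[
\Theta_N+(1+\beta)\Theta_\ell+g_{z\bar z}^{-1}u_{z\bar z}+\beta e^u|\II|^2 .
\]
By solving a Poisson equation on $\ell$, choose $u$ so that the first three terms add up to $-1$ outside $B$.
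Adding a large constant to $u$ then makes the whole expression negative on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed}]
The case $\beta=-1$ is contained in Theorem~\ref{alldim}.
For $-1<\beta<0$, let $\pi\colon S\to Z$ be the blowup of a point, with exceptional curve $\ell$.
The nonzero vectors in $\ker d\pi$ are exactly those tangent to $\ell$.
Proposition~\ref{onecurve} provides a metric for which $\cC_\beta$ is negative along $\pi$.
By Proposition~\ref{product}, the manifold $X=S\times_ZY_{r_1,r_2}$ admits a K\"ahler metric with $\cC_\beta<0$ for all large $r_1,r_2$.
It is the blowup of $Y_{r_1,r_2}$ along a fiber over $Z$, so $K_X$ is not nef.
\end{proof}

\medskip
\noindent\textbf{Remark.}
The proof of Theorem~\ref{main} gives no explicit value of $n_0$.
We do not decide whether a uniruled surface can have $\Ric^\perp<0$, or whether uniruled examples with $\cC_\beta<0$ exist for $\beta<0$ close to zero.

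\end{document}
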